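# Off-the-grid recovery and minimax prediction for linear systems with hyperbolically separated poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear combination of damped complex exponentials, or equivalently the response of a stable linear system, is observed in Gaussian noise. Shah, Bhaskar, Tang and Recht proposed to estimate it by atomic norm regularization over all possible poles. They proved a slow rate and left fast rates and minimax optimality open.

We answer both questions for systems whose poles are separated by an absolute constant in the hyperbolic metric. This constant depends neither on the number of poles, nor on the number $n$ of samples, nor on the distance of the poles to the unit circle. Such poles can have an arbitrarily ill-conditioned Gram matrix. We nevertheless construct a dual certificate for every choice of phases, which gives exact recovery in the absence of noise.

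For $n$ frequency samples with noise level $\sigma_0$, the estimator has squared $H_2$ risk of order $\sigma_0^2\sqrt T/n$, where $T$ bounds the sum of the time constants. With atoms of unit energy, the risk for $s$ poles of modulus at most $\rho$ is of order $\sigma_0^2\frac sn\log\big(e+\frac1{s(1-\rho)}\big)$. Both rates are minimax. Without separation, the second estimator can be as bad as the raw data for a signal with two poles.

*MSC2020:* 62G05, 93B30, 30E05.

*Keywords:* Atomic norm, damped sinusoids, dual certificate, minimax rate, system identification.

## 1. Introduction

The free response of a stable linear system with simple poles is a sum of damped oscillations. Such signals occur in control, in vibration analysis and in magnetic resonance spectroscopy. Each component is described by a pole $w$ in the unit disc. The argument of $w$ is the position of a spectral peak, and $1-|w|$ is its width. Both are unknown, and peaks of very different widths may lie on top of each other.

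We study the estimation of such signals by convex optimization over measures on the disc. We ask how far apart the poles must be for the method to find them, and how its risk compares with the best possible one.

### 1.1. Model

Let $n\ge2$, $\rho\in(0,1]$ and $\Theta=\{w\in\mathbb C:|w|\le\rho\}$. For a finite complex measure $\nu$ on $\Theta$, set
$$
v(w)=(1,w,\dots,w^{n-1}),\qquad V\nu=\int v(w)\,d\nu(w)\in\mathbb C^n .
$$
We observe
$$
y=V\nu^\star+\xi,\qquad \nu^\star=\sum_{k=1}^s c_k\,\mathbf e_{a_k}, \tag{1}
$$
where $\mathbf e_a$ is the Dirac mass at $a$. The number $s$, the poles $a_k\in\Theta$ and the amplitudes $c_k\in\mathbb C\setminus\{0\}$ are unknown. The coordinates of $\xi$ are independent circular complex Gaussian variables with $\mathbb E|\xi_t|^2=\sigma^2$.

Given a positive continuous weight $m$ on $\Theta$ and $\lambda>0$, the estimator is
$$
\hat\nu\in\operatorname*{argmin}_{\nu}\ \frac12\|y-V\nu\|^2+\lambda\|\nu\|_m,\qquad \|\nu\|_m=\int m\,d|\nu| . \tag{2}
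$$
Here $\|\cdot\|$ is the Euclidean norm. A minimizer exists by weak compactness, and our results hold for every minimizer.

The resolution available near a point $w$ is measured by
$$
\delta(w)=1-|w|+\frac1n .
$$
We write $\delta_k=\delta(a_k)$ and $\delta_\rho=\delta(\rho)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

### 1.2. Previous work

Problem (2) is a Beurling Lasso [7]. For poles on the unit circle, Candès and Fernandez-Granda [5] proved exact recovery under a separation of order $1/n$. Tang, Bhaskar and Recht [15] deduced the prediction bound $\sigma^2s\log n$ and proved a lower bound of order $\sigma^2 s\log(n/s)$.

Shah, Bhaskar, Tang and Recht [13] introduced the method for poles in the disc. For a discretized version, they bound the squared $H_2$ error by a quantity whose leading term is, up to a logarithm, $\sigma_0\|\Gamma\|_1/((1-\rho)\sqrt n)$. Here $\|\Gamma\|_1$ is the nuclear norm of the Hankel operator of the system. This bound decays like $n^{-1/2}$ and grows with the amplitudes. Faster rates and minimax optimality were left open there.

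Certificates for general continuous dictionaries were constructed by Poon, Keriven and Peyré [9]. Butucea, Delmas, Dutfoy and Hardy [3, 4] used certificates to bound the prediction error, in [4] with constants independent of a scale parameter shared by all features. These constructions require the sum of the correlations between one active feature and all the others to be small. For poles in the disc, a pairwise separation can ensure this only if it grows with $s$, see Remark 3.4.

Other procedures apply to damped signals. Penalties on the nuclear norm of a Hankel matrix are studied in [6, 14]. Ostrovskii [8] estimates any sum of $s$ exponentials by adaptive filtering, without separation and within logarithmic factors of the minimax risk. These results do not concern the estimator (2).

In complex analysis, sufficiently separated sequences are known to be interpolating for Bergman and growth spaces, see Rochberg [11] and Seip [12]. Our Lemma 6.4 is a polynomial version of this fact, with derivatives and with a bound on the Euclidean norm. A certificate must in addition have weighted supremum norm exactly one.

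### 1.3. Description of the results

We prove that a constant hyperbolic separation suffices for the existence of a certificate. The result is uniform over the closed disc, so undamped, lightly damped and heavily damped components may be present together. The certificate has the three properties used in [3, 4, 15]: quadratic decay near each pole, a gap away from the poles, and a bound on its norm.

We deduce exact recovery, and bounds on the prediction error and on the errors for poles and amplitudes. For two natural weights $m$, the prediction bound matches a minimax lower bound up to an absolute constant. One of these weights gives the estimator of [13].

Our constants are not explicit, and we study the continuous problem (2) rather than a discretization. We prove that separation cannot be dropped for atoms of unit energy. For the weight of [13], we do not determine the risk when the poles are not separated.

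### 1.4. Roadmap of the paper

Section 2 presents the two weights. Section 3 states the assumptions, the existence of certificates and the error bounds. Section 4 gives the minimax rates, and Section 5 transfers them to the $H_2$ norm. The remaining proofs are in Section 6.

## 2. Specific models covered by the general model

### 2.1. Damped sinusoids

If $y$ consists of time samples, it is natural to give all atoms the same energy. This corresponds to
$$
\text{(E)}\qquad m(w)=\|v(w)\|,\qquad \gamma=\tfrac12 .
$$
The exponent $\gamma$ records that $m\asymp\delta^{-\gamma}$ on $\Theta$.

### 2.2. Frequency response of a linear system

Let $\rho<1$. As in [13], suppose that a transfer function $G^\star$ with simple poles in $\Theta$ and $G^\star(\infty)=0$ is sampled at the points $z_j=e^{2\pi ij/n}$:
$$
Y_j=G^\star(z_j)+\sigma_0\epsilon_j,\qquad 0\le j<n, \tag{3}
$$
where the $\epsilon_j$ are independent standard complex Gaussian variables. Set
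$$
G_\nu(z)=\int\frac{1-w^n}{z-w}\,d\nu(w),
$$
and write $G^\star=G_{\nu^\star}$. When $z^n=1$, we have $G_\nu(z)=\sum_{t<n}(V\nu)_t\,z^{-t-1}$. Hence $y_t=n^{-1}\sum_jY_jz_j^{t+1}$ follows model (1) with $\sigma=\sigma_0/\sqrt n$, and
$$
\frac1n\sum_j|Y_j-G_\nu(z_j)|^2=\|y-V\nu\|^2 .
$$
The atoms of [13] are the functions $(1-|w|^2)/(z-w)$, whose Hankel operators have norm one. Least squares penalized by the associated atomic norm is exactly (2) with
$$
\text{(H)}\qquad m(w)=\frac{|1-w^n|}{1-|w|^2},\qquad\gamma=1 .
$$
The weight (E) can also be used with the observations (3).

## 3. Assumptions and prediction bounds

### 3.1. Main assumption

Set
$$
\mathfrak d(w,a)=\frac{|w-a|}{\sqrt{\delta(w)\delta(a)}} .
$$
On the unit circle, $\mathfrak d(w,a)=n|w-a|$. The hyperbolic distance $d_{\rm hyp}$ satisfies
$$
\sinh\frac{d_{\rm hyp}(w,a)}2=\frac{|w-a|}{\sqrt{(1-|w|^2)(1-|a|^2)}},
$$
so $\mathfrak d\asymp\sinh(d_{\rm hyp}/2)$ on the disc of radius $1-1/n$.

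The following assumption involves two absolute constants $\Delta\ge4$ and $C_0\ge8$. They are fixed once and for all in Section 6.4.

**Assumption 3.1.**

1. *Weight and sample size.* Either $m$ is given by (E) and $n\ge C_0$, or $m$ is given by (H) and $n(1-\rho)\ge C_0$.
2. *Separation.* We have $\mathfrak d(a_k,a_l)\ge\Delta$ for all $k\ne l$.

Two poles may have the same frequency, provided that the ratio of their widths is large enough.

The complexity of the signal is measured by
$$
S=\sum_{k=1}^s\delta_k^{1-2\gamma}.
$$
In case (E), $S=s$. In case (H), $S=\sum_k\delta_k^{-1}$ is comparable to the sum of the time constants $(1-|a_k|)^{-1}$. We also set
$$
r_a(w)=\frac{|w-a|}{\delta(a)},\qquad D(a)=\{w\in\mathbb C: r_a(w)<1/2\},\qquad D_k=D(a_k),
$$
$$
d(w)=1\wedge\min_k r_{a_k}(w)^2,\qquad \mathcal D(\nu)=\int m(w)\,d(w)\,d|\nu|(w).
$$
The discrepancy $\mathcal D(\nu)$ vanishes exactly when $\nu$ is carried by the true poles.

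### 3.2. Certificates and exact recovery

We identify a polynomial $p$ of degree less than $n$ with its vector of coefficients. Thus $\|p\|$ is its $L^2$ norm on the unit circle, and $|\int p\,d\nu|\le\|p\|\,\|V\nu\|$.

**Theorem 3.2.** *Under Assumption 3.1, for all complex numbers $u_1,\dots,u_s$ of modulus one, there is a polynomial $p$ of degree less than $n$ such that:*

1. *$p(a_k)=u_k\,m(a_k)$ for all $k$;*
2. *$|p(w)|\le m(w)\,(1-c\,d(w))$ for all $w\in\Theta$;*
3. *$\|p\|^2\le CS$.*

The proof is in Section 6.4. Take $u_k=\bar c_k/|c_k|$. Then $\int p\,d\nu^\star=\|\nu^\star\|_m$, while $|\int p\,d\nu|\le\|\nu\|_m-c\,\mathcal D(\nu)$ for every $\nu$. Therefore
$$
\|\nu^\star\|_m-\|\nu\|_m\le C\sqrt S\,\|V(\nu-\nu^\star)\|-c\,\mathcal D(\nu). \tag{4}
$$

**Corollary 3.3.** *Under Assumption 3.1, $\nu^\star$ is the unique minimizer of $\|\nu\|_m$ subject to $V\nu=V\nu^\star$.*

*Proof.* If $V\nu=V\nu^\star$ and $\|\nu\|_m\le\|\nu^\star\|_m$, then $\mathcal D(\nu)=0$ by (4). So $\nu$ is carried by the $a_k$. By Point 1, $\sum_ku_km(a_k)(\nu(\{a_k\})-c_k)=0$ for all phases $u_k$. Hence $\nu=\nu^\star$. ∎

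**Remark 3.4** (Separation does not control the Gram matrix). Fix an integer $q>4\Delta^2$. Take the pole $0$ and, for $1\le j\le J$, take $q^{j-1}$ equispaced poles on the circle of radius $1-q^{-j}$. These poles are $\Delta$-separated for large $n$.

Let $\phi=v/\|v\|$. As $n\to\infty$,
$$
\sum_{a_k\ne0}|\langle\phi(0),\phi(a_k)\rangle|^2\longrightarrow\sum_{a_k\neq0}(1-|a_k|^2)\ge J/q .
$$
Moreover, by the classical formula for Szegő kernels, the distance from $\phi(0)$ to the span of the other features tends to $\prod_{a_k\ne0}|a_k|\le e^{-J/q}$. So the cumulative coherence can be arbitrarily large, and the smallest eigenvalue of the Gram matrix arbitrarily small.

### 3.3. Prediction error bound

**Theorem 3.5.** *Suppose that Assumption 3.1 holds. In case (E), let $\lambda\ge\sigma$ and $Z=\delta_\rho^{-1}e^{-c\lambda^2/\sigma^2}$. In case (H), let $\lambda>0$ and $Z=\sigma^2/\lambda^2$. For $u>0$, set*
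$$
R=\lambda^2S+\sigma^2(Z+u).
$$
*Then, with probability at least $1-e^{-u}$,*
$$
\|V\hat\nu-V\nu^\star\|^2\le CR \tag{5}
$$
*and*
$$
\mathcal D(\hat\nu)+\sum_{k=1}^sm(a_k)\,|\hat\nu(D_k)-c_k|\le C\,\frac R\lambda . \tag{6}
$$

The proof is in Section 6.5. Neither bound depends on the amplitudes.

**Remark 3.6** (Localization of the poles). Suppose that $m(a_k)|c_k|\ge 2CR/\lambda$, with $C$ as in (6). Then $|\hat\nu|(D_k)\ge|c_k|/2$. The bound on $\mathcal D(\hat\nu)$ then gives a point $\hat a$ in the support of $\hat\nu$ with
$$
|\hat a-a_k|^2\le C'\,\delta_k^2\,\frac{R}{\lambda\,m(a_k)|c_k|},
$$
where $C'$ is absolute. Each pole is thus located at the scale of its own width.

## 4. Minimax rates

### 4.1. Main result

Let $\mathcal A_s$ be the set of measures on $\Theta$ with at most $s$ atoms, pairwise $\Delta$-separated. Let $\mathcal B_T$ be the set of measures with $\Delta$-separated atoms such that $\sum_k\delta_k^{-1}\le T$. We consider
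$$
1\le s\le\delta_\rho^{-1},\qquad 1\le T\le\delta_\rho^{-2}.
$$
Up to constants, the separation allows no larger values. With a sufficiently large absolute constant $C_1\ge1$, define the class $\mathcal C$, the tuning parameter $\lambda$ and the rate $\psi$ as follows.

| Weight | $\mathcal C$ | $\lambda$ | $\psi$ |
|---|---|---|---|
| (E) | $\mathcal A_s$ | $C_1\sigma\sqrt{\log(e+1/(s\delta_\rho))}$ | $s\log(e+1/(s\delta_\rho))$ |
| (H) | $\mathcal B_T$ | $\sigma T^{-1/4}$ | $\sqrt T$ |

**Theorem 4.1.** *Suppose that Point 1 of Assumption 3.1 holds. In both cases,*
$$
c\,\sigma^2\psi\le\inf_{\tilde x}\sup_{\nu^\star\in\mathcal C}\mathbb E\|\tilde x-V\nu^\star\|^2\le\sup_{\nu^\star\in\mathcal C}\mathbb E\|V\hat\nu-V\nu^\star\|^2\le C\,\sigma^2\psi ,
$$
*where the infimum is over all estimators.*

The proof is in Section 6.6. For the Lasso, the analogous replacement of $\log p$ by $\log(p/s)$ is due to Bellec, Lecué and Tsybakov [1].

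**Remark 4.2** (Unknown order). In case (E), one may compute $\lambda$ with $s=1$. Theorem 3.5 then bounds the risk by $C\sigma^2s\log(e+1/\delta_\rho)$ simultaneously for all $s\ge1$.

### 4.2. The role of the separation

**Proposition 4.3.** *Let $m$ be given by (E) and let $\rho=1$. For every $\lambda>0$, the supremum of $\mathbb E\|V\hat\nu-V\nu^\star\|^2$ over all measures $\nu^\star$ with two atoms is at least $n\sigma^2$.*

The quantity $n\sigma^2$ is the risk of the observation $y$ itself. The proof is in Section 6.7.

## 5. Identification from frequency samples

Let $\|G\|_{H_2}$ be the $L^2$ norm of $G$ for the uniform probability measure on the unit circle.

**Corollary 5.1.** *Consider the observations (3), and assume that*
$$
n\ge\frac{C_0}{1-\rho}\log\frac e{1-\rho}.
$$
*Take either line of the table in Section 4.1, with $\sigma=\sigma_0/\sqrt n$. Then*
$$
c\,\frac{\sigma_0^2\psi}n\le\inf_{\tilde G}\sup_{\nu^\star\in\mathcal C}\mathbb E\|\tilde G-G^\star\|_{H_2}^2\le\sup_{\nu^\star\in\mathcal C}\mathbb E\|G_{\hat\nu}-G^\star\|_{H_2}^2\le C\,\frac{\sigma_0^2\psi}n .
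$$

The proof is in Section 6.6. In particular, the estimator of [13] is minimax over $\mathcal B_T$, with rate $\sigma_0^2\sqrt T/n$.

For $s$ separated poles in $\Theta$, we may take $T=s/\delta_\rho$. This gives the bound $C\sigma_0^2n^{-1}\sqrt{s/(1-\rho)}$. With the weight (E), the dependence on the stability margin $1-\rho$ is only logarithmic.

## 6. Technical proofs

Set
$$
U=\{w:|w|\le1+1/(2n)\},\qquad\Theta^+=\bigcup_{a\in\Theta}D(a)\subset U .
$$
The function $\delta$ is 1-Lipschitz and takes values in $[1/(2n),3/2]$ on $U$. We have $\delta\asymp\delta(a)$ on $D(a)$, and $\delta\ge\delta_\rho/2$ on $\Theta^+$.

Since $1-\delta(w)\le|w|\le e^{1/n-\delta(w)}$, we have for $w\in U$ and $0\le t\le n$:
$$
|w|^t\le e^{1/2},\qquad |w|^t\le e^{1-t\delta(w)},\qquad\|v(w)\|^2\asymp\delta(w)^{-1}. \tag{7}
$$
If $n(1-\rho)\ge8$, then $1-|w|\ge\delta(w)/2$ and $|w|^n\le1/2$ on $\Theta^+$. Thus $m\asymp\delta^{-\gamma}$ on $\Theta$ in both cases.

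### 6.1. Functions attached to one pole

Let $|a|\le1$ and $0<\varepsilon\le1/2$. Put $a^\circ=a/|a|$, with $0^\circ=1$. Define
$$
M=1\vee\lfloor\varepsilon/\delta(a)\rfloor,\qquad b_{a,\varepsilon}(w)=\frac1M\sum_{t<M}(w/a^\circ)^t .
$$

**Lemma 6.1.** *The polynomial $b=b_{a,\varepsilon}$ satisfies:*

1. *$|b|\le1$ on the closed unit disc, and $b(a)\ge1-\varepsilon$;*
2. *$|b-1|\le3\varepsilon$ on $D(a)$;*
3. *$|b|\le C\varepsilon^{-1}(1+r_a)^{-1}$ on $U$.*

*Proof.* For $t<M$ we have $t\delta(a)\le\varepsilon$, so $|a|^t\ge1-\varepsilon$. This gives Point 1.

On $D(a)$ we have $|w-a^\circ|\le3\delta(a)/2$. Hence $|(w/a^\circ)^t-1|\le e^{1/2}\,t\,|w-a^\circ|\le3\varepsilon$, which gives Point 2.

On $U$ we have $|b|\le2$. Summing the geometric series also gives $|b(w)|\le3/(M|w-a^\circ|)$. Point 3 follows, because $M\ge\varepsilon/(2\delta(a))$ and $|w-a^\circ|\ge(r_a(w)-1)\delta(a)$. ∎

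For $a\in\Theta$, define the following function, holomorphic on $\Theta^+$:
$$
K_a(w)=\frac1{\|v(a)\|}\sum_{t<n}(\bar aw)^t\ \text{ in case (E)},\qquad K_a(w)=(1-w^n)\frac{1-|a|^2}{(1-\bar aw)^2}\ \text{ in case (H)}.
$$

**Lemma 6.2.** *We have $|K_a(a)|=m(a)$. There is an absolute constant $c_0\in(0,1]$ such that*
$$
|K_a(w)|\le m(w)\big(1-c_0\,(1\wedge r_a(w)^2)\big),\qquad w\in\Theta .
$$

*Proof.* The equality is immediate. In case (H),
$$
\frac{|K_a(w)|}{m(w)}=1-\frac{|w-a|^2}{|1-\bar aw|^2},\qquad |1-\bar aw|\le2\delta(a)+|w-a|,
$$
and the inequality follows.

In case (E), $m(w)^2-|K_a(w)|^2$ is the squared distance from $v(w)$ to the line $\mathbb Cv(a)$. It is therefore at least $|q(w)|^2/\|q\|^2$ for every non-zero polynomial $q$ of degree less than $n$ with $q(a)=0$.

Take $q(z)=(z-a)\,b(z)^2$ with $b=b_{w,1/2}$. Here $M\asymp1/\delta(w)$ and $M\le n/2$, so $\deg q<n$. Lemma 6.1 gives $|q(w)|\ge|w-a|/4$. Inspecting the coefficients gives
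$$
\|b^2\|\le\sqrt2\,M^{-1/2},\qquad\|(z-w^\circ)\,b^2\|=\sqrt2\,M^{-3/2}.
$$
Since $|w^\circ-a|\le\delta(w)+|w-a|$, we get $\|q\|\le C\delta(w)^{1/2}(\delta(w)+|w-a|)$. Using (7) and $\delta(w)\le\delta(a)+|w-a|$, we conclude that
$$
1-\frac{|K_a(w)|^2}{m(w)^2}\ge c\,\frac{|w-a|^2}{(\delta(a)+2|w-a|)^2}.\qquad∎
$$

### 6.2. Sums over separated poles

Set
$$
g_k=(1+r_{a_k})^{-3},\qquad H=\sum_k\delta_k^{-\gamma}g_k .
$$
We say that $a_k$ is *near* $w$ if $\mathfrak d(w,a_k)<L$, where $L=\sqrt\Delta/2\ge1$. The constants $C$ in the next two lemmas do not depend on $\Delta$.

**Lemma 6.3.** *Suppose that the poles are $\Delta$-separated, with $\Delta\ge4$.*

1. *At most one pole is near a given $w\in U$. The pole $a_k$ is near every point of $D_k$, so the discs $D_k$ are disjoint.*
2. *For $w\in U$, the poles that are not near $w$ contribute at most $C\Delta^{-1/4}\delta(w)^{-\gamma}$ to $H(w)$. Moreover, $H\le C\delta^{-\gamma}$ on $U$.*
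3. *The integral of $H^2$ over the unit circle is at most $CS$.*

*Proof of Point 1.* If $\mathfrak d(w,a)<L$, then $|\delta(w)-\delta(a)|<L\sqrt{\delta(w)\delta(a)}$. Hence $\sqrt{\delta(w)/\delta(a)}\le2L$. If two poles $a,a'$ are near $w$, the triangle inequality gives
$$
\mathfrak d(a,a')<L\Big(\sqrt{\delta(w)/\delta(a')}+\sqrt{\delta(w)/\delta(a)}\Big)\le4L^2=\Delta,
$$
so $a=a'$. On $D_k$ we have $\mathfrak d(\cdot,a_k)\le1/\sqrt2<L$.

*Proof of Point 2.* Let $\ell_k=\delta_k+|w-a_k|$. Then $\ell_k\ge\delta_k\vee\delta(w)$ and $\mathfrak d(w,a_k)^2\le\ell_k^2/(\delta(w)\delta_k)$. We have
$$
\Big(\frac{\delta(w)}{\delta_k}\Big)^\gamma g_k(w)=\Big(\frac{\delta(w)}{\ell_k}\Big)^\gamma\Big(\frac{\delta_k}{\ell_k}\Big)^{3-\gamma}\le\Big(\frac{\delta(w)}{\ell_k}\Big)^{1/2}\Big(\frac{\delta_k}{\ell_k}\Big)^{2}.
$$
This is at most $1$. If $a_k$ is not near $w$, it is also at most
$$
L^{-1/2}\Big(\frac{\delta(w)}{\ell_k}\Big)^{1/4}\Big(\frac{\delta_k}{\ell_k}\Big)^{7/4}. \tag{8}
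$$
For $i,j\ge0$, put $\ell=2^{i+1}\delta(w)$ and $h=2^{-j}\ell$. Consider the poles with $\ell/2\le\ell_k<\ell$ and $h/2<\delta_k\le h$. They lie within distance $\ell$ of $w$ and within distance $h$ of the unit circle, and their mutual distances are at least $h/2$. There are thus at most $C\ell/h=C2^j$ of them.

The sum of the terms (8) is therefore at most
$$
CL^{-1/2}\sum_{i,j\ge0}2^{-i/4}\,2^{j}\,2^{-7j/4}\le C\Delta^{-1/4}.
$$
Adding the near pole, if there is one, gives the bound on $H$.

*Proof of Point 3.* All integrals are over the unit circle, where $\int g_k\le C\delta_k$. We claim that if $\delta_k\le\delta_l$, then
$$
\int g_kg_l\le C\delta_k\,g_l(a_k). \tag{9}
$$
Let $x=|a_k-a_l|$. If $x\le\delta_l$, it suffices to use $g_l\le1$. Suppose that $x>\delta_l$. On the set where $|w-a_k|\le x/2$, we have $g_l(w)\le8g_l(a_k)$. The complement of this set contributes at most $C(\delta_k/x)^3\delta_l\le C\delta_k(\delta_l/x)^3$. This proves (9).

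By symmetry, (9) and Point 2,
$$
\int H^2\le C\sum_k\delta_k^{1-\gamma}\sum_{l:\,\delta_l\ge\delta_k}\delta_l^{-\gamma}g_l(a_k)\le C\sum_k\delta_k^{1-\gamma}H(a_k)\le CS.\qquad∎
$$

### 6.3. Interpolation of values and derivatives

**Lemma 6.4.** *Suppose that $n\ge8$ and that $\Delta$ exceeds a suitable absolute constant. For each $k$, let $F_k$ be holomorphic on $D_k$ with $|F_k|\le\delta_k^{-\gamma}$. Then there is a polynomial $q$ of degree less than $n$ such that*
$$
q(a_k)=F_k(a_k),\qquad q'(a_k)=F_k'(a_k),\qquad|q|\le C\delta^{-\gamma}\text{ on }U,\qquad\|q\|^2\le CS .
$$

*Proof.* Let $b_k=b_{a_k,1/8}$ and $\zeta_k(w)=(w-a_k)/\delta_k$. For $(\alpha,\beta)\in\mathbb C^{2s}$ with supremum norm $N$, set
$$
q=\sum_k\delta_k^{-\gamma}(\alpha_k+\beta_k\zeta_k)\,b_k^4 .
$$
The degree of $q$ is less than $n$. By Lemma 6.1, the $k$-th term is bounded on $U$ by $CN\delta_k^{-\gamma}g_k$.

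On $D_k$ we have $|b_k-1|\le3/8$. So $\delta_k^\gamma q/b_k^4$ is holomorphic there, and by Lemma 6.3 it differs from $\alpha_k+\beta_k\zeta_k$ by at most $CN\Delta^{-1/4}$.

Let $A(\alpha,\beta)\in\mathbb C^{2s}$ list, for all $k$, the first two Taylor coefficients of this function in the variable $\zeta_k$. By Cauchy's estimates, the linear map $A$ satisfies $\|A-I\|_{\infty\to\infty}\le C\Delta^{-1/4}\le1/2$. Hence it is invertible, and its inverse has norm at most $2$.

The first two Taylor coefficients of $\delta_k^\gamma F_k/b_k^4$ are bounded by $C$. We can thus match them with $N\le C$. Then $|q|\le CH$ on $U$, and Lemma 6.3 gives both bounds. ∎

**Lemma 6.5.** *Suppose that Assumption 3.1 holds. Let $F$ be a Borel function on $\Theta^+$, holomorphic on each $D_k$, with $|F|\le\delta^{-\gamma}$. Then, for every measure $\nu$ on $\Theta$,*
$$
\Big|\int F\,d(\nu-\nu^\star)\Big|\le C\Big(\sqrt S\,\|V(\nu-\nu^\star)\|+\mathcal D(\nu)\Big).
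$$

*Proof.* On $D_k$ we have $|F|\le2\delta_k^{-\gamma}$. Let $q$ interpolate $F$ as in Lemma 6.4. Then $|F-q|\le C\delta^{-\gamma}$ on $\Theta^+$, and $F-q$ has a double zero at each $a_k$.

On $D_k$ we have $d=r_{a_k}^2$, and the Schwarz lemma gives $|F-q|\le C\delta_k^{-\gamma}r_{a_k}^2$. Outside these discs, $d\ge1/4$. So $|F-q|\le C\,m\,d$ on $\Theta$, and the integral of $F-q$ against $\nu-\nu^\star$ has modulus at most $C\mathcal D(\nu)$. That of $q$ has modulus at most $\|q\|\,\|V(\nu-\nu^\star)\|$. ∎

### 6.4. Proof of Theorem 3.2

The function $K_a$ is a certificate for a single pole, but it decays too slowly to be summed over all poles. We multiply it by a bump that is much wider than $D(a)$ and has modulus at most one on the disc. We then restore the interpolation conditions with Lemma 6.4.

Let $\varepsilon\le1/8$ be an absolute constant, chosen at the end of the proof. The constants $C$ below do not depend on $\varepsilon$. Take $C_0\ge1/\varepsilon$ such that $e^{-C_0/8}\le\varepsilon$. Take $\Delta$ large enough for Lemma 6.4 and such that $\varepsilon^{-4}\Delta^{-1/4}\le\varepsilon$.

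**Step 1: truncation.** Let $a\in\Theta$ and $M=1\vee\lfloor\varepsilon/\delta(a)\rfloor$. Then $M\le\varepsilon n$, so $n-4M\ge n/2$. Set $T_a(w)=\sum_{t<n-4M}\kappa_tw^t$, where
$$
\kappa_t=\bar a^t/\|v(a)\|\ \text{ in case (E)},\qquad\kappa_t=(1-|a|^2)(t+1)\bar a^t\ \text{ in case (H)}.
$$
Summing the $|\kappa_t|$ gives $|T_a|\le C\delta(a)^{-\gamma}$ on $U$. We claim that
$$
|T_a-K_a|\le C\varepsilon\,\delta^{-\gamma}\quad\text{on }\Theta^+. \tag{10}
$$

In case (E), we have dropped at most $4\varepsilon n$ terms, all with $t\ge n/2$. By (7),
$$
|T_a(w)-K_a(w)|\le C\varepsilon\,n\,\delta(a)^{1/2}e^{-n\delta(a)/2}e^{-n\delta(w)/2}\le C\varepsilon\,\delta(w)^{-1/2},
$$
because $x^{1/2}e^{-x/2}$ is bounded on $\mathbb R_+$.

In case (H), let $k_a(w)=(1-|a|^2)/(1-\bar aw)^2$. This function satisfies $|k_a(w)|\le1/(1-|w|^2)$. Hence $|K_a(w)-k_a(w)|\le|w|^n/(1-|w|)$, and
$$
|k_a(w)-T_a(w)|\le\sum_{t\ge n/2}|\kappa_t||w|^t\le|w|^{n/4}\,k_{|a|}(|w|^{1/2})\le\frac{|w|^{n/4}}{1-|w|}.
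$$
On $\Theta^+$ we have $n\delta(w)\ge C_0/2$, so $|w|^{n/4}\le Ce^{-C_0/8}\le C\varepsilon$. This proves (10).

**Step 2: localization.** Set $P_k=T_{a_k}\,b_{a_k,\varepsilon}^4$, a polynomial of degree less than $n$. Lemma 6.1 and Step 1 give
$$
\begin{aligned}
|P_k|&\le C\varepsilon^{-4}\delta_k^{-\gamma}g_k&&\text{on }U,\\
|P_k-K_{a_k}|&\le C\varepsilon\,\delta_k^{-\gamma}&&\text{on }D_k,\\
|P_k|&\le|K_{a_k}|+C\varepsilon\,m&&\text{on }\Theta .
\end{aligned}\tag{11}
$$
Choose $u_k'$ of modulus one such that $u_k'K_{a_k}(a_k)=u_km(a_k)$, and let $p^0=\sum_ku_k'P_k$. By Lemma 6.3 and the choice of $\Delta$, the poles that are not near $w\in U$ contribute at most $C\varepsilon\,\delta(w)^{-\gamma}$ to $|p^0(w)|$. The same lemma gives $\|p^0\|^2\le C\varepsilon^{-8}S$.

**Step 3: correction.** On $D_k$, the function $F_k=u_k'K_{a_k}-p^0$ is bounded by $C\varepsilon\delta_k^{-\gamma}$. Lemma 6.4 gives a polynomial $q$ that matches $F_k$ and $F_k'$ at $a_k$, with $|q|\le C\varepsilon\delta^{-\gamma}$ on $U$ and $\|q\|^2\le CS$. Set $p=p^0+q$. Point 1 of the theorem holds by construction.

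On $D_k$, the function $p-u_k'K_{a_k}$ is bounded by $C\varepsilon\delta_k^{-\gamma}$ and has a double zero at $a_k$. The Schwarz lemma and Lemma 6.2 give
$$
|p(w)|\le m(w)\big(1-(c_0-C\varepsilon)\,r_{a_k}(w)^2\big),\qquad w\in D_k\cap\Theta .
$$

Now let $w\in\Theta$ lie outside all the discs $D_k$. If some $a_k$ is near $w$, then (11) and Lemma 6.2 give
$$
|p(w)|\le|K_{a_k}(w)|+C\varepsilon\,m(w)\le m(w)(1-c_0/4+C\varepsilon).
$$
If no pole is near $w$, then $|p(w)|\le C\varepsilon\,m(w)$.

Finally, fix $\varepsilon$ such that $C\varepsilon\le c_0/8$. Points 2 and 3 follow. This choice also fixes $C_0$ and $\Delta$. ∎

### 6.5. Proof of Theorem 3.5

We first remove from the noise its few large correlations with the dictionary. The selection rule and the exponential moment bound follow the model selection method of Birgé and Massart [2]. We write $\langle x,z\rangle=\sum_tx_t\bar z_t$.

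**Lemma 6.6.** *Let $\kappa>0$ be an absolute constant, and let $\lambda$ and $Z$ be as in Theorem 3.5. There is a decomposition $\xi=\xi'+\xi''$ such that*
$$
|\langle v(w),\xi'\rangle|\le\kappa\lambda\,\delta(w)^{-\gamma}\ \text{ for all }w\in\Theta^+,\qquad\mathbb E\,e^{\|\xi''\|^2/(4\sigma^2)}\le e^{CZ}.
$$

*Proof.* **Step 1: a norming set.** Let $\omega=\delta^{-\gamma}\,(1\vee\delta_\rho/\delta)$. This function varies by a bounded factor on each $D(a)$, and $\omega\le2\delta^{-\gamma}$ on $\Theta^+$.

Let $\eta\le1/4$. For each $j\ge0$, choose an $\eta2^{-j}$-net $\mathcal N_j$ of the set $\{|w|\le1,\ 2^{-j}<\delta(w)\le2^{1-j}\}$ with at most $C\eta^{-2}2^j$ points. The union $\mathcal N$ of these nets is finite.

Let $f$ be a polynomial of degree less than $n$, and let $A=\max_{|w|\le1}|f|/\omega$. For $|w|\ge1$ we have $|f(w)|\le|w|^{n-1}\max_{|z|=1}|f(z)|$. Hence $|f|\le CA\omega$ on $U$. Cauchy's estimates on the discs $D(a)$, $a\in\mathcal N$, then give
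$$
A\le C\max_{\mathcal N}|f|/\omega+C\eta A .
$$
Fix $\eta$ small enough to absorb the last term. We obtain an absolute constant $C_2$ such that
$$
|f|\le C_2\,\delta^{-\gamma}\max_{\mathcal N}\frac{|f|}\omega\quad\text{on }\Theta^+. \tag{12}
$$

**Step 2: selection.** For $a\in\mathcal N$, put $\tau_a=\kappa\lambda\,\omega(a)/(C_2\|v(a)\|)$. For $I\subset\mathcal N$, let $\Pi_I$ be the orthogonal projection onto the span of $\{v(a):a\in I\}$. Let $\hat I$ maximize
$$
\|\Pi_I\xi\|^2-\sum_{a\in I}\tau_a^2 ,
$$
and set $\xi''=\Pi_{\hat I}\xi$ and $\xi'=\xi-\xi''$.

Adding a point $a$ to $\hat I$ increases the first term by at least $|\langle v(a),\xi'\rangle|^2/\|v(a)\|^2$. Hence $|\langle v(a),\xi'\rangle|\le\tau_a\|v(a)\|$ for all $a\in\mathcal N$. With (12), this proves the first assertion.

**Step 3: exponential moment.** Comparison with the empty set gives $\sum_{a\in\hat I}\tau_a^2\le\|\xi''\|^2$. Moreover, $\mathbb E\,e^{\|\Pi_I\xi\|^2/(2\sigma^2)}\le2^{|I|}$. Therefore
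$$
\mathbb E\,e^{\|\xi''\|^2/(4\sigma^2)}\le\sum_{I\subset\mathcal N}\mathbb E\exp\Big(\frac{\|\Pi_I\xi\|^2}{2\sigma^2}-\sum_{a\in I}\frac{\tau_a^2}{4\sigma^2}\Big)\le\exp\Big(2\sum_{a\in\mathcal N}e^{-\tau_a^2/(4\sigma^2)}\Big).
$$
Let $\theta=\lambda/\sigma$. In case (E), we have $\theta\ge1$, and by (7) the last sum is at most
$$
C\sum_{j\ge0}2^j\exp\big(-c\,\theta^2(1\vee2^j\delta_\rho)^2\big)\le C\delta_\rho^{-1}e^{-c\theta^2/2}.
$$
In case (H), it is at most $C\sum_{j\ge0}2^j\exp(-c\,\theta^22^j)\le C\theta^{-2}$. ∎

We now prove the theorem. Let $h=V(\hat\nu-\nu^\star)$. Comparing $\hat\nu$ with $\nu^\star$ in (2) and using (4), we get
$$
\tfrac12\|h\|^2+c\lambda\,\mathcal D(\hat\nu)\le|\langle h,\xi'\rangle|+\big(\|\xi''\|+C\lambda\sqrt S\big)\|h\| .
$$
Lemma 6.5, applied to $F(w)=\langle v(w),\xi'\rangle/(\kappa\lambda)$, gives
$$
|\langle h,\xi'\rangle|\le C\kappa\lambda\big(\sqrt S\,\|h\|+\mathcal D(\hat\nu)\big).
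$$
Choose $\kappa$ small enough to absorb the term in $\mathcal D(\hat\nu)$. Then
$$
\|h\|^2+\lambda\,\mathcal D(\hat\nu)\le CW,\qquad\text{where }W=\lambda^2S+\|\xi''\|^2 . \tag{13}
$$
Applying Lemma 6.5 once more, we obtain for every $F$ as in that lemma:
$$
\Big|\int F\,d(\hat\nu-\nu^\star)\Big|\le C\,\frac W\lambda . \tag{14}
$$
By Lemma 6.6 and Markov's inequality, $W\le CR$ with probability at least $1-e^{-u}$. This gives (5) and the bound on $\mathcal D(\hat\nu)$. For the sum in (6), apply (14) to $F=c\sum_ku_k\,m(a_k)\mathbf 1_{D_k}$ with suitable phases $u_k$. ∎

### 6.6. Proofs of Theorem 4.1 and Corollary 5.1

**Upper bounds.** In both cases, the choice of $\lambda$ gives $\lambda^2S\le C\sigma^2\psi$ and $Z\le\psi$. Also $\psi\ge1$. Lemma 6.6 then gives
$$
\mathbb EW\le C\sigma^2\psi,\qquad\mathbb EW^2\le C\sigma^4\psi^2 .
$$
With (13), this proves the upper bound in Theorem 4.1.

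For the corollary, we use the identity
$$
G_\nu(z)=\sum_{t<n}(V\nu)_t\,z^{-t-1}+(z^{-n}-1)\int\frac{w^n}{z-w}\,d\nu(w),\qquad|z|=1 .
$$
On $\Theta^+$, the integrand is holomorphic in $w$ and bounded by $C\delta_\rho^{-1/2}e^{-n\delta_\rho/2}\,\delta(w)^{-\gamma}$. By (13) and (14),
$$
\|G_{\hat\nu}-G^\star\|_{H_2}^2\le CW+C\delta_\rho^{-1}e^{-n\delta_\rho}\,\frac{W^2}{\lambda^2}.
$$
The ratio $\sigma^2\psi/\lambda^2$ is at most $s$ in case (E) and equals $T$ in case (H). It is thus at most $\delta_\rho^{-2}$. So the expectation of the right-hand side is at most
$$
C\sigma^2\psi\,\big(1+\delta_\rho^{-3}e^{-n\delta_\rho}\big).
$$
The last factor is bounded by the assumption on $n$.

**Lower bounds.** We use the following classical result, see [2]. Suppose that a vector of $\mathbb C^J$ with at most $s'\le J$ non-zero entries is observed in Gaussian white noise of variance $\varsigma^2$. Then the minimax squared risk is at least $c\,\varsigma^2s'\log(eJ/s')$.

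Let $r\in[0,\rho]$ satisfy $\delta(r)\le1/\Delta$. Set
$$
J=\Big\lfloor\frac1{\Delta\,\delta(r)}\Big\rfloor,\qquad a_k=re^{2\pi ik/J},\quad 1\le k\le J .
$$
These poles are $\Delta$-separated, because their mutual distances are at least $4r/J\ge3/J$.

For $\beta\in\mathbb C^J$, let $\nu_\beta=\sum_k\beta_k\mathbf e_{a_k}$. Then $(V\nu_\beta)_t=r^t\sum_k\beta_ke^{2\pi ikt/J}$. Since $J\le n$ and $r^J\ge1/2$, the sums of $r^{2t}$ over the residue classes modulo $J$ in $\{0,\dots,n-1\}$ are comparable to each other. Parseval's identity and (7) give
$$
\|V\nu_\beta\|^2\asymp\delta(r)^{-1}\|\beta\|^2 . \tag{15}
$$

By the upper bound in (15), $y$ can be simulated from an observation of $\beta$ in white noise of variance $c\sigma^2\delta(r)$: apply the map $\beta\mapsto V\nu_\beta$ and add independent Gaussian noise. By the lower bound in (15), projecting an estimator $\tilde x$ onto the range of this map gives an estimator $\tilde\beta$ with
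$$
\|\tilde x-V\nu_\beta\|^2\ge c\,\delta(r)^{-1}\|\tilde\beta-\beta\|^2 .
$$
Hence the minimax risk over $s'$-sparse vectors $\beta$ is at least $c\,\sigma^2s'\log(eJ/s')$.

The same holds for the $H_2$ loss. Indeed, the first $n$ Laurent coefficients of $G_{\nu_\beta}$ form the vector $V\nu_{\beta'}$ with $\beta'_k=(1-a_k^n)\beta_k$, and $|a_k|^n\le1/2$. So $\|G_{\nu_\beta}\|_{H_2}^2\ge c\,\delta(r)^{-1}\|\beta\|^2$.

It remains to choose $r$ and $s'$.

- For $\mathcal A_s$ with $\delta_\rho\le1/\Delta$, take $r=\rho$ and $s'=s\wedge J$. Then $J\asymp\delta_\rho^{-1}$ and $s'\asymp s$, which gives $c\sigma^2\psi$.
- For $\mathcal B_T$ with $T\ge\Delta^2$, take $r$ such that $\delta(r)=T^{-1/2}$, and $s'=J$. Then $r\le\rho$, $\sum_k\delta_k^{-1}=J\sqrt T\le T$ and $J\asymp\sqrt T$, which gives $c\sigma^2\psi$.
- In the remaining cases, $\psi\le C$. A single pole at $0$ with unknown amplitude gives the lower bound $\sigma^2$. ∎

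### 6.7. Proof of Proposition 4.3

The function $N(x)=\min\{\|\nu\|_m:V\nu=x\}$ is a norm on $\mathbb C^n$. Its dual unit ball $B$ consists of the vectors $z$ whose polynomial $p_z(w)=\langle v(w),z\rangle$ satisfies $|p_z|\le m$ on $\Theta$. The vector $\hat x=V\hat\nu$ minimizes $\frac12\|y-x\|^2+\lambda N(x)$. It is therefore a continuous function of $y$, and
$$
\hat x=y-\lambda z\quad\text{for some }z\in B\text{ with }\operatorname{Re}\langle\hat x,z\rangle=N(\hat x).
$$

Let $x_0=v'(1)$, so that $\langle x_0,z\rangle=p_z'(1)$. For $z\in B$, we have $|p_z|\le\sqrt n$ on the unit circle. Bernstein's inequality [10] gives $|p_z'(1)|\le(n-1)\sqrt n$, with equality only if $p_z$ is a multiple of $w^{n-1}$. The vector $z_0=(0,\dots,0,\sqrt n)$ belongs to $B$. It is thus the unique maximizer of $\operatorname{Re}\langle x_0,z\rangle$ over $B$.

Take $y=Ax_0+\xi$ and let $A\to+\infty$. Then $\hat x/A\to x_0$. Every limit point of $z$ therefore maximizes $\operatorname{Re}\langle x_0,\cdot\rangle$ over $B$, so $z\to z_0$. By dominated convergence,
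$$
\mathbb E\|\hat x-Ax_0\|^2\longrightarrow\mathbb E\|\xi-\lambda z_0\|^2=n\sigma^2+n\lambda^2 .
$$
Finally, the risk is a continuous function of the mean of $y$, and $Ax_0$ is the limit of the two-pole signals $A\,(v(1)-v(1-\eta))/\eta$ as $\eta\downarrow0$. ∎
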